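\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=(\alph*)}
\def\d{{\bm d}}
\newcommand{\va}{{\bm a}}
\newcommand{\vb}{{\bm b}}
\newcommand{\vc}{{\bm c}}
\newcommand{\ve}{{\bm e}}
\newcommand{\vf}{{\bm f}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MJ}{\widetilde M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{Induced subgraphs of random graphs with arbitrary degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a uniformly random graph with degree sequence $\d$, and let $S$ be a given set of vertices. We prove that the degree sequence of $G[S]$ is concentrated for every graphical $\d$ and every $S$: if the expected number $m$ of induced edges tends to infinity, then the expected $\ell_1$ distance from a deterministic sequence is $o(m)$. Southwell and Wormald proved concentration around a binomial model when $\Delta^2\gamma^{-13}\log^{12}M=o(M)$, where $\Delta$ is the maximum degree, $M$ is the degree sum and $\gamma$ is the proportion of $M$ lying in $S$. We show that their model is valid whenever $\Delta^2+\gamma^{-2}=o(M)$, and that this condition is sharp. We deduce criteria for a giant component in $G[S]$, and in site percolation whenever the survival probability $p$ is bounded away from $1$ and satisfies $\Delta=o(pM)$ and $p^2M\to\infty$.
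\end{abstract}

\section{Introduction}

Let $G$ be chosen uniformly from the simple graphs on $[n]$ with degree sequence $\d$, and let $S\subseteq[n]$. Once the degrees in $G[S]$ are known, $G[S]$ is uniform among the graphs with those degrees. Results about random graphs with given degrees therefore apply to $G[S]$ as soon as its degree sequence is understood. Southwell and Wormald~\cite{SW} showed that this sequence is close to one built from binomial distributions, provided that
\begin{equation}\label{eq:SW}
\Delta^2\gamma^{-13}\log^{12}M=o(M)
\end{equation}
and $\gamma$ is bounded away from $1$. Here $\Delta$ is the maximum degree, $M$ is the degree sum, and $\gamma M$ is the sum of the degrees in $S$.

Our main result, Theorem~\ref{thm:main}, is that concentration needs no hypothesis on $\d$ or $S$, except that the expected number of induced edges must be large. The degrees may be arbitrarily uneven, and $G[S]$ may hold an arbitrarily small proportion of the edges. We also find the sharp replacement for \eqref{eq:SW} under which the binomial description holds.

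Earlier work on edge counts in this model mostly rests on estimates of edge probabilities. McKay~\cite{McKay} obtained such estimates for sparse sequences. Gao and Ohapkin~\cite{GO} extended them to all sequences whose $\Delta$ largest entries have sum $o(M)$, and Gao, Su and Wormald~\cite{GSW} estimated the probability of a given induced subgraph. For dense sequences, Chatterjee, Diaconis and Sly~\cite{CDS} and Barvinok and Hartigan~\cite{BH} compared $G$ with a maximum entropy model. Mehrdad~\cite{Meh} recently proved such a comparison in the cut metric with no bound on $\Delta$, when the average degree grows faster than $\log n\log(2+M/n)$. The error there is $o(M)$, so sets spanning $o(M)$ edges are not covered.

The giant component of $G$ was studied by Molloy and Reed~\cite{MR}. Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} gave a criterion for general sequences, and proposed percolation on such sequences as a further problem. Site percolation was treated by Fountoulakis~\cite{Fou} and Janson~\cite{JanPerc} for sparse sequences with a limiting distribution, and in~\cite{SW} under \eqref{eq:SW} with the survival probability $p$ in place of $\gamma$. Fountoulakis, Joos and Perarnau~\cite{FJP} treated bond percolation for bounded average degree. As in~\cite{SW}, we combine the criterion of~\cite{JPRR} with our results on degrees.

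In place of edge probabilities, we compare two independent copies of $G$ by splitting their symmetric difference into alternating trails. This device is standard in the study of the switch chain~\cite{KTV,CDG} and underlies McQuillan's winding method~\cite{McQ}. We shorten the trails using a variant of the decomposition of a walk into a heap of cycles~\cite{Vie}. The consequences drawn in Section~\ref{sec:large} are relatives of known facts about degree-constrained subgraphs: see~\cite{HL,Wag} for log-concavity, and~\cite{CG,CCZ} for couplings and variance bounds. The main new work is in Section~\ref{sec:small}, which handles vertices of bounded induced degree. There we show that two copies can differ substantially only through one real parameter, and we then determine that parameter.

\section{Main results}

Let $\d=(d(1),\dots,d(n))$ be a non-decreasing graphical sequence of positive integers. For $U,W\subseteq[n]$, let $d(U)=\sum_{v\in U}d(v)$, let $e(U)$ be the number of edges of $G[U]$, and let $d(v,U)$ be the number of neighbours of $v$ in $U$. Put
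\[
\mu(v,U)=\EE\, d(v,U),\qquad \mu(W,U)=\sum_{v\in W}\mu(v,U).
\]
For a non-decreasing sequence $\va$ of non-negative integers, $M(\va)$ is its sum, $n_k(\va)$ is the number of entries equal to $k$, and $N_k(\va)$ is the number that are at least $k$. For two such sequences of equal length we write
\[
\|\va-\vb\|=\sum_i|a(i)-b(i)|=\sum_{k\ge1}|N_k(\va)-N_k(\vb)|.
\]
The abbreviation a.a.s.\ means ``with probability tending to $1$''. We use the rounding scheme of~\cite{SW}.

\begin{definition}
The \emph{model sequence} of bounded non-negative integer random variables $X_1,\dots,X_s$ is the non-decreasing sequence of length $s$ that has $\lfloor\sum_i\PP(X_i\le k)+\frac12\rfloor$ entries of size at most $k$, for each $k\ge0$.
\end{definition}

If $\vb$ is this sequence, then $N_k(\vb)$ is a nearest integer to $\sum_i\PP(X_i\ge k)$. Hence, for every $\va$,
\begin{equation}\label{eq:round}
\|\va-\vb\|\le2\sum_{k\ge1}\Bigl|N_k(\va)-\sum_i\PP(X_i\ge k)\Bigr|.
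\end{equation}

\subsection{Subgraphs induced on a vertex set}

Let $S=\{i_1<\dots<i_s\}$, $m=\EE\,e(S)$ and $\gamma=d(S)/M$. Let $\d_S$ be the degree sequence of $G[S]$ in non-decreasing order, and let $\d_*$ be the model sequence of the variables $d(v,S)$, $v\in S$.

\begin{theorem}\label{thm:main}
There is a function $\eta$, with $\eta(x)\to0$ as $x\to\infty$, such that the following hold for every graphical $\d$ and every $S$ with $s\ge3$.
\begin{enumerate}
\item With probability at least $1-2s^{-2}$, for all $k$ both $d_S(k)$ and $d_*(k)$ differ from $\mu_k=\mu(i_k,S)$ by at most $7\sqrt{\mu_k\log s}+24\log s$.
\item $\EE\|\d_S-\d_*\|\le\eta(m)\,m$.
\end{enumerate}
\end{theorem}

In particular, if $m\to\infty$ then a.a.s.\ $e(S)\sim m$ and $\sum_k|n_k(\d_S)-n_k(\d_*)|=o(m)$. The condition $m\to\infty$ is needed: if $G$ is a perfect matching and $s\sim\sqrt n$, then $e(S)$ is asymptotically Poisson.

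The sequence $\d_H$ of Southwell and Wormald is the model sequence of the variables $Z_v\sim\Bin(d(v),\gamma)$, $v\in S$.

\begin{theorem}\label{thm:bin}
Suppose that $\theta:=(\Delta^2+\gamma^{-2})/M\to0$.
\begin{enumerate}
\item $\mu(v,S)=(1+O(\theta))\gamma d(v)$ uniformly for $v\in S$. In particular $m\sim\gamma^2M/2$.
\item $\EE\|\d_S-\d_H\|=o(\gamma^2M)$.
\item If $\gamma$ is bounded away from $1$, then uniformly for all $i\ge0$ such that $\ell=i+\log M$ satisfies $\theta\ell^2\le1$,
\[
\EE\bigl(n_i(\d_S)-n_i(\d_H)\bigr)^2=O\bigl(1+n_i(\d_H)+\theta\ell^2n_i(\d_H)^2\bigr).
\]
\end{enumerate}
\end{theorem}

Under \eqref{eq:SW}, parts (a) of the two theorems give the estimates in~\cite{SW} for individual entries of $\d_S$, up to constants. Part (c) and Chebyshev's inequality give their estimate for frequencies. The matching example shows that $\gamma^{-2}=o(M)$ is needed. In Section~\ref{sec:bin} we show that $\Delta^2=o(M)$ cannot be relaxed to $\Delta^2\le cM$ for any $c>0$.

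Theorem~\ref{thm:main} has three limitations. We obtain no explicit rate $\eta$. Part (b) does not control the frequencies of small degrees when these account for only $o(m)$ edges. Finally, outside the range of Theorem~\ref{thm:bin} we have no closed formula for $\d_*$.

Following~\cite{JPRR}, let $j$ be the least index with $\sum_{i\le j}a(i)(a(i)-2)>0$, or the last index if there is none, and put
\[
R(\va)=\sum_{i\ge j}a(i),\qquad \MJ(\va)=M(\va)-2n_2(\va).
\]
A random graph \emph{has a giant component} if, for some constant $\alpha>0$, a.a.s.\ some component contains a proportion at least $\alpha$ of the non-isolated vertices. It \emph{has no giant component} if, for every $\alpha>0$, a.a.s.\ no component does.

\begin{theorem}\label{thm:giant}
Suppose that $m\to\infty$.
\begin{enumerate}
\item If $R(\d_*)=\Omega(m)$, then $G[S]$ has a giant component. If $R(\d_*)=o(m)$ and $\MJ(\d_*)=\Omega(m)$, then it has no giant component.
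\item If $\theta\to0$ and $\gamma$ is bounded away from $1$, then $G[S]$ has a giant component when $R(\d_H)=\Omega(\gamma^2M)$, and has no giant component when $R(\d_H)=o(\gamma^2M)$.
\end{enumerate}
\end{theorem}

The condition on $\MJ$ excludes the case in which almost all of the induced degree sum comes from vertices of degree $2$.

\subsection{Random induced subgraphs of $G$}

Now let $S$ contain each vertex with probability $p$, independently of the other vertices and of $G$. We pad $\d_S$ with zeros to length $n$. Let $\d_p$ be the model sequence of variables $X_v$, $v\in[n]$, where $X_v$ has distribution $\Bin(d(v),p)$ with probability $p$ and is zero otherwise.

\begin{theorem}\label{thm:perc}
Suppose that $\Delta=o(pM)$ and $p^2M\to\infty$. Then $\EE\|\d_S-\d_p\|=o(p^2M)$. If also $p$ is bounded away from $1$, then $G[S]$ has a giant component when $R(\d_p)=\Omega(p^2M)$, and has no giant component when $R(\d_p)=o(p^2M)$.
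\end{theorem}

The expected number of surviving edges is $p^2M/2$, so the second hypothesis is the natural one. The first is also sharp, as we show in Section~\ref{sec:perc}.

\section{Distribution of the induced vertex degree}\label{sec:large}

In this section we develop our tools and prove Theorem~\ref{thm:main}(a). For an integer vector $\vc$, let $g(\vc)$ be the number of graphs with degree sequence $\vc$. Let $\PP_\vc$ and $\EE_\vc$ refer to a uniformly random such graph; a product of $g(\vc)$ with either is read as zero if $g(\vc)=0$. We write $\ve_v$ for a unit vector, and $N(v)$ and $N[v]$ for open and closed neighbourhoods.

\subsection{Alternating trails}

Let $\Gamma$ be a graph together with some labelled \emph{stubs}, that is, half-edges each attached to one vertex. Edges and stubs are called \emph{elements}. A red--blue colouring of the elements is \emph{balanced} if each vertex meets equally many of each colour.

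A \emph{piece} is a trail that passes through each vertex at most twice, and either is closed and of even length or begins and ends with a stub. It has two alternating colourings, and \emph{flipping} it exchanges them. In either one, it has at most two elements of each colour at each vertex. Given a partition of $\Gamma$ into pieces, the set of colourings that alternate on every piece is called a \emph{cube}.

\begin{lemma}\label{lem:cubes}
The indicator function of the set of balanced colourings of $\Gamma$ is a non-negative linear combination of indicator functions of cubes.
\end{lemma}

\begin{proof}
We may assume that each vertex $v$ meets an even number $2k_v$ of elements. A \emph{system} is a partition $\mathcal T$ of $\Gamma$ into directed, alternately coloured trails, each closed or joining two stubs. Give it weight $2^{-|\mathcal T|}/\prod_vk_v!$. A system with a given balanced colouring is specified by a bijection between the red and blue elements at each vertex, together with a direction for each resulting trail. These systems therefore have total weight $1$. So it suffices to divide all systems into classes such that, in each class, $|\mathcal T|$ is constant and the colourings run through a cube exactly once.

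Label each passage of a trail through $v$ by a \emph{state}, consisting of $v$ and the colour of the entering element. An element has the colour of the state it enters, and the colour opposite to that of the state it leaves. Thus states and directions determine the colours, and reversing a segment while keeping its states exchanges the colours on it.

Cut each closed trail in the middle of its lexicographically first edge, so that every trail becomes a walk through states with two ends. Process the states in a fixed order. When $\sigma$ is processed, write each current walk that visits $\sigma$ more than once as $W'L_1\cdots L_tW''$, where the $L_i$ are the loops between consecutive visits. Replace it by $W'W'',L_1,\dots,L_t$, and record the element sets of these walks in this order. The two ends of $L_i$ count as one visit to $\sigma$. At the end every walk visits each state at most once, and so is a piece.

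Put two systems in the same class if they give the same record and, apart from directions, the same final walks through states. Now direct the final walks arbitrarily and undo the steps in reverse order, inserting $L_1,\dots,L_t$ at the unique visit of $W'W''$ to $\sigma$. This gives a system with the same number of trails. Its decomposition reproduces the record and the chosen directions, because the number of visits that a walk makes to a state does not depend on directions. Hence the systems in a class correspond bijectively to the choices of directions, and their colourings form a cube.
\end{proof}

Given a random balanced colouring with any distribution, we \emph{choose a cube} containing it with probability equal to the coefficient of that cube in Lemma~\ref{lem:cubes}. Given the cube, the colouring has its original distribution conditioned on lying in the cube. When comparing two graphs, we always fix their intersection and symmetric difference, and colour the edges of the latter red or blue according as they lie in the first or second graph. From now on $G'$ is an independent copy of $G$, and primes denote quantities computed in $G'$.

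\subsection{Concentration of large degrees}

\begin{lemma}\label{lem:chernoff}
Let $X=d(v,U)$ and $\mu=\EE X$. Then $\Var X\le2\mu$, and for $t>0$,
\[
\PP(|X-\mu|\ge t)\le2\exp\bigl(-\min\{t^2/(16\mu),\,t/8\}\bigr).
\]
\end{lemma}

\begin{proof}
The colouring of $G\triangle G'$ is uniform among balanced colourings. Choose a cube. Then $X+X'$ is determined, and $X-X'=\sum_C\pm a_C$ with independent uniform signs, one for each piece $C$. Here $0\le a_C\le2$ and $\sum a_C\le X+X'$, so $\sum a_C^2\le2(X+X')$. This gives the variance bound, and also $\EE e^{\lambda(X-X')}\le\EE e^{\lambda^2(X+X')}$.

Put $\psi(\lambda)=\log\EE e^{\lambda X}$. For $0\le\lambda\le1/4$, convexity gives
\[
\psi(\lambda)+\psi(-\lambda)\le2\psi(\lambda^2)\le2\lambda\psi(\lambda).
\]
Since $\psi(\pm\lambda)\ge\pm\lambda\mu$, it follows that $\psi(\pm\lambda)\le\pm\lambda\mu+4\lambda^2\mu$. Apply Markov's inequality with $\lambda=\min\{t/(8\mu),1/4\}$.
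\end{proof}

By taking complements, the same bounds hold for numbers of non-neighbours. The next lemma is standard.

\begin{lemma}\label{lem:mono}
Suppose that $c(u)\le c(v)$.
\begin{enumerate}
\item $\PP_\vc(uw\in G)\le\PP_\vc(vw\in G)$ for $w\notin\{u,v\}$. This also holds conditional on the absence of a given edge disjoint from $\{u,v\}$.
\item $g(\vc-\ve_u)\le g(\vc-\ve_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices, other than $u$ and $v$, that are adjacent to exactly one of them. Fix $D$ and all of the graph except the edges between $D$ and $\{u,v\}$. The graph is then determined by $N(u)\cap D$, which may be any subset of $D$ of the right size. In (a) that size is at most $|D|/2$. In (b) the two sizes are $r-1$ and $r$ for some $r\le(|D|+1)/2$, and $\binom{|D|}{r-1}\le\binom{|D|}{r}$.
\end{proof}

In particular, $\mu(v,U)$ is non-decreasing in $v\in U$.

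\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\tau(x)=7\sqrt{x\log s}+24\log s$ and $I_k=[\max\{0,\mu_k-\tau(\mu_k)\},\mu_k+\tau(\mu_k)]$. Both endpoints of $I_k$ are non-decreasing in $k$. By Lemma~\ref{lem:chernoff}, the expected number of $k$ with $d(i_k,S)\notin I_k$ is at most $2s^{-2}<1/2$. When there are none, $d_S(k)\in I_k$ for all $k$. Moreover, the expected number of induced degrees below $I_k$ is less than $k-1/2$, and the expected number not above $I_k$ exceeds $k-1/2$. Hence $d_*(k)\in I_k$.
\end{proof}

\subsection{Nearby degree sequences}

\begin{lemma}\label{lem:couple}
Uniformly random graphs with degree sequences $\vc_1$ and $\vc_2$ can be coupled so that their symmetric difference has maximum degree at most $2\sum_v|c_1(v)-c_2(v)|$. Also, $G$ can be coupled with $G$ conditioned on the absence of a given edge so that the symmetric difference has maximum degree at most $5$.
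\end{lemma}

\begin{proof}
Take the two graphs independent. At each $v$, add $|c_1(v)-c_2(v)|$ stubs to their symmetric difference, of the colour needed to make it balanced, and choose a cube. Flipping all closed pieces preserves the joint distribution. The new first graph differs from the old second graph only on the pieces with stubs. There are $\frac12\sum_v|c_1(v)-c_2(v)|$ of these, each with at most four edges at any vertex.

This argument also applies if both graphs are required to avoid a given edge $uv$. Use it with $\d$ and $\d-\ve_u-\ve_v$, and add $uv$ to the second graph. This couples the two conditional distributions of $G$ given the status of $uv$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item For all $\vc$ and $z$, we have $g(\vc+2\ve_z)\,g(\vc-2\ve_z)\le g(\vc)^2$.
\item For distinct vertices $a_1,\dots,a_4$,
\[
g(\d)\,g(\d-\ve_{a_1}-\dots-\ve_{a_4})\le\sum g(\d-\ve_{a}-\ve_{b})\,g(\d-\ve_{x}-\ve_{y}),
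\]
where the sum is over the three partitions of $\{a_1,\dots,a_4\}$ into pairs $\{a,b\},\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider pairs of graphs whose degrees agree with $\vc$ away from $z$ and have sum $2c(z)$ at $z$. Replace each edge $vz$ of the symmetric difference by a stub at $v$. The pairs with a given intersection and symmetric difference then correspond to the balanced colourings. Consider a cube in which $t$ pieces have two stubs of equal colour. If $r$ of these have red stubs, the degrees at $z$ differ by $2(2r-t)$. The cube thus contributes to the two sides in the ratio $\binom{t}{t/2+1}:\binom{t}{t/2}$ if $t$ is even, and to neither side if $t$ is odd.

For (b), add a stub at each $a_i$ to the symmetric difference. The left side counts balanced colourings in which all four stubs are red. Within each cube, flipping the piece containing the stub at $a_1$ maps these injectively to colourings in which that stub and exactly one other are blue. These are counted by the right side.
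\end{proof}

\section{Concentration of the counts of small vertex degrees}\label{sec:small}

In this section we prove Theorem~\ref{thm:main}(b). We consider a sequence of instances and pass to subsequences when convenient. The letter $K$ denotes a fixed integer exceeding a suitable absolute constant. Constants in $O(\cdot)$ are absolute and those in $O_K(\cdot)$ depend on $K$. The symbols $O_p$ and $o_p$ denote bounds in probability, and may depend on all fixed parameters.

Call a set $A$ \emph{$K$-light} if $\mu(a,A)\le K$ for all $a\in A$. Write $U^\circ$ for the set $U$ with its $K^2$ largest vertices removed (so $U^\circ$ is empty if $|U|\le K^2$). For subsets $U,W$ of a $K$-light set, deleting $O_K(1)$ vertices from either changes $\mu(U,W)$ by $O_K(1)$. Define
\[
h(U,W)=\sum_{a\in U,\,b\in W}g(\d-\ve_a-\ve_b)/g(\d).
\]

\subsection{Light sets}

Throughout this subsection $A$ is $K$-light and $j=\EE\,e(A)\to\infty$. By Lemma~\ref{lem:chernoff},
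\begin{equation}\label{eq:squares}
\sum_{a\in A}\EE\,d(a,A)^2\le2(K+2)j.
\end{equation}
This bounds the expected number of intersecting pairs of edges in $A$. Counting disjoint pairs by deleting them gives, for $W\subseteq A$,
\begin{equation}\label{eq:second}
4\,\EE\, e(W)^2\le\sum_{a_1,\dots,a_4\in W\text{ distinct}}\frac{g(\d-\ve_{a_1}-\dots-\ve_{a_4})}{g(\d)}+O_K(j).
\end{equation}

\begin{lemma}\label{lem:light}
\begin{enumerate}
\item If $U\subseteq A$ and $W\subseteq A^\circ$, then $h(U,W)=(1+O(1/K))\mu(U,W)+O(K)$.
\item Eventually $\EE\,e(A)^2\le4j^2$, and hence $\PP(e(A)\ge j/2)\ge1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct $a\in A$ and $b\in A^\circ$, and let $\vc=\d-\ve_a-\ve_b$. Deleting $ab$ shows that
\[
g(\d)\PP(ab\in G)=g(\vc)\PP_\vc(ab\notin G).
\]
If $g(\vc)>0$, Lemma~\ref{lem:mono} gives $\PP_\vc(ab\in G)\le\PP_\vc(ab'\in G)$ for at least $K^2-1$ vertices $b'\in A$. By Lemma~\ref{lem:couple} these probabilities have sum at most $K+4$. So $\PP_\vc(ab\in G)=O(1/K)$, which deals with the terms $a\ne b$. If $a^*=\max A$, then Lemma~\ref{lem:mono}(b) gives
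\[
g(\d-2\ve_b)\le g(\d-\ve_b-\ve_{a^*})\le2g(\d)\PP(ba^*\in G).
\]
The terms with $a=b$ therefore contribute at most $2K$. This proves (a).

By \eqref{eq:second} and Lemma~\ref{lem:ineq}(b), $4\EE\,e(A^\circ)^2\le3h(A^\circ,A^\circ)^2+O_K(j)$. Also $e(A)-e(A^\circ)$ has second moment $O_K(1)$. Now (b) follows from (a) and the Paley--Zygmund inequality.
\end{proof}

We next compare $G$ and $G'$. We use Janson's theorem~\cite[Theorem 1.1]{JanSimple}: if $\sum_ak_a\to\infty$ and $\sum_ak_a^2$ is at most a constant times $\sum_ak_a$, then the configuration model with degrees $k_a$ is simple with probability bounded away from zero. For $W\subseteq A$ put
\[
k(a)=d(a,A)+d'(a,A),\qquad k(W)=\sum_{a\in W}k(a),\qquad T(W)=\frac{k(W)^2}{2k(A)}.
\]
Note that $T(A)=e(A)+e'(A)$.

\begin{lemma}\label{lem:rho}
Fix $\delta>0$. On an extension of the probability space there is a random variable $\rho\in(0,1)$ such that the following estimates hold on the event $T(A)\ge\delta j$.
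\begin{enumerate}
\item For each given $W\subseteq A$, both $e(W)-\rho T(W)$ and $e'(W)-(1-\rho)T(W)$ are $O_p(\sqrt{\EE\,e(W)}+1)$.
\item Let $B$ be disjoint from $A$, let $i\ge1$, and let $F$ be the number of $a\in A$ with $d(a,A\cup B)\ge i$. With $Y=\mu(A,A\cup B)$,
\[
F-F'=O_p\bigl(|2\rho-1|\,Y+\sqrt{(|B|+1)Y}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the edges inside $A$ from both graphs. Let $\Gamma$ be the symmetric difference of what remains, with $k(a)$ stubs at each $a\in A$. Identify these stubs with the ends of the deleted edges by a uniformly random bijection at each $a$. This gives a balanced colouring of $\Gamma$, a perfect matching of the red stubs, and a perfect matching of the blue stubs.

Condition on $\Gamma$ and on the common edges that remain. Each pair $(G,G')$ gives exactly $\prod_ak(a)!$ such triples, and a triple determines the pair. So the triple is uniform subject to both matchings forming simple graphs. Choose a cube and condition on it too. Let $\QQ$ be the uniform distribution on all triples with colouring in this cube, whether simple or not. The true conditional distribution is $\QQ$ conditioned on simplicity.

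Suppose that $t$ pieces have two stubs of equal colour, and $q$ pieces have stubs of different colours. If $r$ of the former have red stubs, the number of pairs of matchings is $(2r+q-1)!!\,(2t-2r+q-1)!!$. As a function of $r$, this is proportional to
\[
\int_0^1\rho^r(1-\rho)^{t-r}\bigl(\rho(1-\rho)\bigr)^{(q-1)/2}\,\mathrm d\rho.
\]
Hence $\QQ$ can be generated as follows. Choose $\rho$ from the beta distribution with both parameters $(q+1)/2$. Colour the pieces independently, giving each of the $t$ pieces red stubs with probability $\rho$ and colouring the others uniformly. Then choose the two matchings uniformly. We keep $\rho$ as part of the outcome when conditioning on simplicity. Under $\QQ$ we have $\EE(\rho-\frac12)^2=1/(4q+8)$. Also, uniformly in $q$, both $1/\rho$ and $1/(1-\rho)$ are $O_p(1)$, and $\QQ(\frac14\le\rho\le\frac34)$ is bounded away from zero.

Let $x(W)$ be the number of red stubs at $W$. Given $\rho$, its variance under $\QQ$ is at most $2k(W)$, and its mean differs from $\rho k(W)$ by at most $|\rho-\frac12|\min\{2q,k(W)\}$. Thus, under $\QQ$,
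\begin{equation}\label{eq:stubs}
x(W)=\rho k(W)+O_p(\sqrt{k(W)}).
\end{equation}

By \eqref{eq:squares}, we have $\sum_ak(a)^2\le Cj$ outside an event whose probability is arbitrarily small when the constant $C$ is large. Suppose that this holds and that $T(A)\ge\delta j$; both conditions depend only on $\Gamma$. By \eqref{eq:stubs}, with $\QQ$-probability bounded away from zero each colour has at least $k(A)/5$ stubs. Janson's theorem then bounds the $\QQ$-probability of simplicity away from zero. Consequently, $O_p$ estimates that hold uniformly under $\QQ$ also hold in the true distribution.

Write $x=x(W)$ and $y=x(A)$. Given the colouring, the number of red pairs inside $W$ has mean $x(x-1)/(2y-2)$. Its second factorial moment is $x(x-1)(x-2)(x-3)/(4(y-1)(y-3))$, so its variance is at most its mean. Together with \eqref{eq:stubs}, this gives $e(W)=\rho T(W)+O_p(\sqrt{T(W)}+1)$, and similarly for $e'(W)$ with $1-\rho$. Adding the two estimates shows that $T(W)=O_p(\EE\,e(W)+1)$. This proves (a).

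For (b), note that $F$ is a function of the colouring. Flipping a piece $C$ changes it by at most the number $n_C$ of stubs and $A$--$B$ edges in $C$. We have $n_C\le4|B|+2$ and $\sum n_C=O_p(Y)$. By the Efron--Stein inequality, the variance of $F$ under $\QQ$, given $\rho$, is at most $\sum n_C^2$. The same holds for $F'$. If the conditional mean of $F$ is $\varphi(\rho)$, then exchanging the colours shows that the conditional mean of $F'$ is $\varphi(1-\rho)$. Coupling the colourings piece by piece gives $|\varphi(\rho)-\varphi(1-\rho)|\le|2\rho-1|\sum n_C$, and (b) follows.
\end{proof}

It remains to show that $\rho$ is close to $1/2$. By part (a), it is enough to find one substantial subset of $A$ whose number of edges is concentrated. The following criterion does this by moving missing degree to a single vertex, where Lemma~\ref{lem:ineq}(a) applies.

\begin{lemma}\label{lem:crit}
Let $W\subseteq A^\circ$ with $\EE\,e(W)=\Omega(j)$. Let $\vf=\pm\ve_z$ for some vertex $z$, and let $\kappa>0$. Suppose that
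\begin{equation}\label{eq:crit}
\sum_{a\in W}g(\vc-\ve_a)=(1+O(1/K))\,\kappa\,g(\vc+\vf)
\end{equation}
whenever $\vc$ is obtained from $\d$ by adding one or three vectors from $\{\vf\}\cup\{-\ve_a:a\in W\}$, repetitions allowed. Then eventually $\Var e(W)=O(1/K)(\EE\,e(W))^2$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:crit} twice gives $h(W,W)=(1+O(1/K))\kappa^2g(\d+2\vf)/g(\d)$. Applying it four times bounds the sum in \eqref{eq:second} by $(1+O(1/K))\kappa^4g(\d+4\vf)/g(\d)$. By Lemma~\ref{lem:ineq}(a), this is at most $(1+O(1/K))h(W,W)^2$. Now use Lemma~\ref{lem:light}(a).
\end{proof}

\subsection{The number of edges in a light set}

\begin{lemma}\label{lem:exists}
Let $L$ be $K$-light with $\EE\,e(L)\to\infty$. Along a subsequence, there are a $K$-light set $A\supseteq L$ and a set $W\subseteq A$ such that
\[
\EE\,e(W)\ge\tfrac1{500}\EE\,e(A)\qquad\text{and}\qquad\EE|e(W)-\EE\,e(W)|=O(K^{-1/2})\,\EE\,e(W).
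\]
\end{lemma}

\begin{proof}
Starting from $L$, add the other vertices in increasing order for as long as the set stays $K$-light. Call the result $A$, and let $j=\EE\,e(A)$. If $A=[n]$, take $W=A$. Otherwise let $y$ be the first vertex that could not be added, and let $z=\max(A\cup\{y\})$. By monotonicity $\mu(z,A\cup\{y\})>K$, so $\mu(z,A)>K-1$. Note that if $z\notin A$, then $A=[z-1]$.

Partition $A\setminus\{z\}$ into
\[
A_1=\{a:\PP(az\in G)\le K^{-2}\},\qquad A_2=\{a:\PP(az\in G)>K^{-2}\}.
\]
By Lemma~\ref{lem:mono}, $A_1$ precedes $A_2$. Adding the edge $az$ shows that, for all $\vc$ and $U\subseteq A\setminus\{z\}$,
\begin{equation}\label{eq:absorb}
\sum_{a\in U}g(\vc-\ve_a)\,\PP_{\vc-\ve_a}(az\notin G)=g(\vc+\ve_z)\,\EE_{\vc+\ve_z}d(z,U).
\end{equation}
Suppose that $\vc$ is obtained from $\d$ by adding at most three vectors from $\{\ve_z\}\cup\{-\ve_b:b\in A\setminus\{z\}\}$. For $a\in A_1^\circ$, Lemma~\ref{lem:mono} gives $\PP_{\vc-\ve_a}(az\in G)\le\PP_{\vc-\ve_a}(a'z\in G)$ for at least $K^2-3$ vertices $a'\in A_1\setminus A_1^\circ$. These probabilities have sum at most $9$, by Lemma~\ref{lem:couple}. Also $\mu(z,A_1\setminus A_1^\circ)\le1$. Hence \eqref{eq:absorb} and Lemma~\ref{lem:couple} give
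\begin{equation}\label{eq:A1}
\sum_{a\in A_1^\circ}g(\vc-\ve_a)=(1+O(K^{-2}))\bigl(\mu(z,A_1)+O(1)\bigr)g(\vc+\ve_z).
\end{equation}

\medskip\noindent
\emph{Case 1: $\mu(z,A_1)>K/2$ and $\EE\,e(A_1)\ge j/400$.} By \eqref{eq:A1}, Lemma~\ref{lem:crit} applies with $W=A_1^\circ$, $\vf=\ve_z$ and $\kappa=\mu(z,A_1)$.

\medskip
We claim that outside Case 1, eventually
\begin{equation}\label{eq:A2}
\EE\,e(A_2)\ge j/400.
\end{equation}
Suppose first that $\EE\,e(A_1)<j/400$. By Lemma~\ref{lem:light}(b), with probability at least $1/16$ we have $T(A)\ge j/2$, and then $T(A_1)+T(A\setminus A_1)\ge T(A)/2\ge j/4$. Lemma~\ref{lem:rho}(a) now gives $\EE\,e(A_1)+\EE\,e(A\setminus A_1)\ge(1-o(1))j/128$, which implies \eqref{eq:A2}.

Suppose instead that $\mu(z,A_1)\le K/2$, so that $\mu(z,A_2)>K/2-1$. Take $b\in A^\circ$ and $\vc=\d-\ve_b$. By \eqref{eq:absorb} and Lemma~\ref{lem:couple}, $\sum_{a\in A_2}g(\vc-\ve_a)\ge(K/2-5)g(\vc+\ve_z)$. Comparing this with \eqref{eq:A1} and summing over $b$ gives $h(A_1^\circ,U)\le2h(A_2,U)$ for all $U\subseteq A^\circ$. By Lemma~\ref{lem:light}(a),
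\[
\mu(A_1,U)\le3\mu(A_2,U)+O_K(1)\qquad\text{for all }U\subseteq A.
\]
Taking $U=A_1$ and $U=A_2$ yields $2j=\mu(A,A)\le16\mu(A_2,A_2)+O_K(1)$. This proves the claim.

By \eqref{eq:A2} we have $|A_2|\to\infty$, so $\mu(z,A)\to\infty$. Thus $z\notin A$, and $A=[z-1]$. Put $B=[n]\setminus A$. By Lemma~\ref{lem:mono},
\begin{equation}\label{eq:dense}
\PP(aw\in G)>K^{-2}\qquad\text{for all }a\in A_2,\ w\in B.
\end{equation}
Let $Q^+$ and $Q^-$ consist of the $K^6$ largest and the $K^6$ smallest vertices of $A_2$, respectively, and let $x=\min Q^+$. Write $\bar d(u)$ for the number of non-neighbours of $u$ in $B$.

\medskip\noindent
\emph{Case 2: \eqref{eq:A2} holds and $\EE\,\bar d(x)>K^6$.} Let $W=A_2\setminus(Q^+\cup Q^-)$. For $a\in W$ and $w\in B$, Lemmas~\ref{lem:mono} and~\ref{lem:couple} and \eqref{eq:dense} give
\[
\PP(aw\in G\mid xw\notin G)\ge K^{-6}\,\EE[d(w,Q^-)\mid xw\notin G]\ge K^{-6}(K^4-5).
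\]
Hence $D_a:=\EE|N(a)\setminus N[x]|\ge K^4/2$. Also $E_a:=\EE|N(x)\setminus N[a]|=D_a+d(x)-d(a)\ge D_a$. Moving one end of an edge from $x$ to $a$ shows that, for all $\vc$,
\[
g(\vc-\ve_a)\,\EE_{\vc-\ve_a}|N(x)\setminus N[a]|=g(\vc-\ve_x)\,\EE_{\vc-\ve_x}|N(a)\setminus N[x]|.
\]
For the vectors $\vc$ in Lemma~\ref{lem:crit} with $\vf=-\ve_x$, Lemma~\ref{lem:couple} shows that these expectations are within $16$ of $E_a$ and $D_a$, respectively, whenever they are defined. In particular, if one of the two counts is positive then so is the other. Therefore \eqref{eq:crit} holds with $\kappa=\sum_{a\in W}D_a/E_a$, and Lemma~\ref{lem:crit} applies.

\medskip\noindent
\emph{Case 3: \eqref{eq:A2} holds and $\EE\,\bar d(x)\le K^6$.} We show that $B$ is almost a clique. Consider quadruples of distinct vertices $(u,v,w,w')$ with $u,v\in Q^+$ and $w,w'\in B$. Say that one has type I if $uw,vw'$ are edges and $uv,ww'$ are not, and type II if the reverse holds. Switching these four pairs shows that the two types are equally likely. By Lemma~\ref{lem:mono}, $\EE\,\bar d(u)\le K^6$ for all $u\in Q^+$. So by Lemma~\ref{lem:chernoff}, the expected number of type II is at most
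\[
\EE\Bigl(\sum_{u\in Q^+}\bar d(u)\Bigr)^2=O_K(1).
\]
Now fix $w,w'$ and condition on $ww'\notin G$. By \eqref{eq:dense} and Lemmas~\ref{lem:chernoff} and~\ref{lem:couple}, with conditional probability at least $1/2$ both $w$ and $w'$ have at least $K^4/2$ neighbours in $Q^+$. The conditional expected number of pairs $(u,v)$ in $Q^+$ that are equal or adjacent is at most $K^6(K+6)$. Thus $(w,w')$ lies, on average, in at least $K^8/8-K^6(K+6)\ge1$ quadruples of type I.

It follows that the expected number of non-edges in $B$ is $O_K(1)$. Since $2e(A)-2e(B)=d(A)-d(B)$ is constant, $\EE|e(A)-\EE\,e(A)|=O_K(1)$. Take $W=A$.
\end{proof}

\begin{proposition}\label{prop:edges}
If $L$ is $K_0$-light for some fixed $K_0$ and $\EE\,e(L)\to\infty$, then $e(L)/\EE\,e(L)\to1$ in probability.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:light}(b), the ratio is bounded in $L^2$. So it suffices to show that $e(L)-e'(L)=o_p(\EE\,e(L))$. If this fails, then for some $\varepsilon>0$ and along a subsequence,
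\begin{equation}\label{eq:contra}
\PP\bigl(|e(L)-e'(L)|>\varepsilon\,\EE\,e(L)\bigr)>\varepsilon.
\end{equation}
Take $K\ge K_0$ and the sets $A,W$ of Lemma~\ref{lem:exists}. With probability $1-O(K^{-1/4})$, both $e(W)$ and $e'(W)$ equal $(1+O(K^{-1/4}))\EE\,e(W)$, and then $T(A)\ge\EE\,e(A)/500$. Outside a further event of probability $o(1)$, Lemma~\ref{lem:rho}(a) applied to $W$ gives $\rho=\frac12+O(K^{-1/4})$. Applied to $L$, it gives
\[
e(L)-e'(L)=(2\rho-1)(e(L)+e'(L))+o_p(\EE\,e(L)).
\]
By Markov's inequality, this contradicts \eqref{eq:contra} when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $N_i=N_i(\d_S)$ and $\Sigma=\sum_{i\ge1}\EE|N_i-\EE N_i|$. Always $\Sigma\le4m$. By \eqref{eq:round}, it suffices to show that every sequence of instances with $m\to\infty$ has a subsequence on which $\Sigma=o(m)$.

Let $w(K)$ be the sum of $\mu(v,S)/m$ over those $v\in S$ with $\mu(v,S)\le K$. Pass to a subsequence on which $w(K)$ converges for every integer $K$. The limits increase to some $w_\infty\le2$. Choose $K'\to\infty$ so slowly that $w(K')\to w_\infty$. Given $\varepsilon>0$, fix a large $K$ with $\lim w(K)>w_\infty-\varepsilon$, and put
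\[
L=\{v\in S:\mu(v,S)\le K\},\qquad B=\{v\in S:\mu(v,S)>K'\},\qquad I=S\setminus(L\cup B).
\]
Then $L$ is $K$-light, $|B|=o(m)$, and eventually $\mu(I,S)\le\varepsilon m$.

Let $F_i$ be the number of $v\in L$ with $d(v,L\cup B)\ge i$. We claim that $\EE|F_i-\EE F_i|=o(m)$ for each fixed $i$. It is enough to consider the cases $\EE\,e(L)\to\infty$ and $\EE\,e(L)=O(1)$.

In the first case, apply Lemma~\ref{lem:rho} with $A=L$ and $\delta=1$. Part (a) and Proposition~\ref{prop:edges} give $\rho=\frac12+o_p(1)$. Part (b) then gives $F_i-F_i'=o_p(m)$. Moreover $F_i\le2e(L)+\sum_{v\in B}d(v,S)$, which has $L^2$ norm $O(m)$ by Lemmas~\ref{lem:light}(b) and~\ref{lem:chernoff}. The claim follows.

In the second case, ignoring the edges inside $L$ changes $F_i$ by $O(1)$ in expectation. Choose a cube for $G\triangle G'$, without stubs. The modified counts in $G$ and $G'$ have the same conditional mean. Each piece has at most $4|B|$ edges between $L$ and $B$, so the Efron--Stein inequality shows that the mean square difference of the counts is $O(|B|m)=o(m^2)$. The claim follows again.

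Now write $N_i=F_i+|\{v\in B:d(v,S)\ge i\}|+J_i$. Then $J_i\ge0$ and $\sum_i\EE J_i=\mu(I,S)+\mu(L,I)\le2\varepsilon m$, so the terms $J_i$ contribute at most $4\varepsilon m$ to $\Sigma$. By Lemma~\ref{lem:chernoff}, the vertices of $B$ contribute at most
\[
\sum_{v\in B}\EE|d(v,S)-d'(v,S)|\le\sum_{v\in B}2\sqrt{\mu(v,S)}\le4m/\sqrt{K'}=o(m).
\]
The terms $F_i$ with $i>i_0$ contribute at most $2\sum_{v\in L}\EE\,d(v,S)^2/i_0\le4(K+2)m/i_0$, which is at most $\varepsilon m$ for a suitable fixed $i_0$. The remaining terms contribute $o(m)$, by the claim. Hence $\limsup\Sigma/m\le5\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{The binomial model}\label{sec:bin}

We use the following special case of a theorem of Gao and Ohapkin~\cite[Theorem 1]{GO}. Suppose that $\Delta^2=o(M)$. Let $F$ be a set of at most $2\Delta$ edges with $\PP(F\subseteq G)>0$, and let $r(u)$ be $d(u)$ minus the degree of $u$ in $F$. Then for $uv\notin F$,
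\begin{equation}\label{eq:GO}
\PP(uv\in G\mid F\subseteq G)=\bigl(1+O(\Delta^2/M)\bigr)\frac{r(u)r(v)}{M}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Note that $\Delta/d(S)\le\theta$. Part (a) follows by summing \eqref{eq:GO} with $F=\emptyset$.

Reveal the neighbours of a vertex $v\in S$ in uniformly random order, and call a step a \emph{success} if it reveals a vertex of $S$. If $F$ is the set of edges revealed so far, then by \eqref{eq:GO} the next neighbour is $u$ with probability $(1+O(\theta))r(u)/M$, for each $u\ne v$ with $uv\notin F$. So the conditional probability of success differs from $\gamma$ by
\[
O\bigl(\gamma\theta+d(N(v)\cap S)/M\bigr).
\]
This has expectation $O(\gamma\theta)$, since $\EE\,d(N(v)\cap S)=O(\gamma\Delta^2)$ by \eqref{eq:GO}. Coupling the steps with independent trials gives $\EE|d(v,S)-Z_v|=O(\theta\gamma d(v))$. Hence
\[
\sum_{k\ge1}\Bigl|\EE N_k(\d_S)-\sum_{v\in S}\PP(Z_v\ge k)\Bigr|=O(\theta\gamma^2M).
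\]
Part (b) follows from this, \eqref{eq:round}, and the bound $\Sigma=o(m)$ proved above.

For (c), let $\pi_v=\PP(Z_v=i)$. For a large constant $C$, a vertex with $\gamma d(v)>C\ell$ has $\pi_v\le M^{-4}$. By (a) and Lemma~\ref{lem:chernoff}, it also has $\PP(d(v,S)=i)\le M^{-4}$. We may ignore these vertices at a cost of $O(1)$.

For the other vertices, as long as there have been at most $i$ successes, the next step succeeds with probability $\gamma(1+O(\theta\ell))$. It fails with probability $(1-\gamma)(1+O(\gamma\theta\ell))$. Multiplying over the steps gives
\[
\PP(d(v,S)=i)=(1+O(\theta\ell^2))\pi_v.
\]
The same step estimates hold if we go on to reveal the remaining neighbours of a second such vertex $u$. Thus the probability that $d(u,S)=d(v,S)=i$ and $uv\notin G$ is at most $(1+O(\theta\ell^2))\pi_u\pi_v$.

If instead $uv\in G$, then one of the $i$ successes at $v$ reveals $u$, and $u$ needs $i-1$ successes in $d(u)-1$ steps. The probability of this is
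\[
O\Bigl(\pi_v\,\frac{i\,d(u)}{\gamma M}\cdot\frac{i\,\pi_u}{\gamma d(u)}\Bigr)=O(\theta\ell^2\pi_u\pi_v).
\]
With $y=\sum_v\pi_v$, it follows that $\EE(n_i(\d_S)-y)^2=O(1+y+\theta\ell^2y^2)$. Finally, $y=n_i(\d_H)+O(1)$.
\end{proof}

To see that the condition on $\Delta$ is sharp, fix $0<c<1$. Let $S$ consist of $s$ vertices of degree $\lfloor cs\rfloor$, and let its complement $\overline S$ consist of $s\lfloor cs\rfloor$ vertices of degree $1$. Then $\gamma=1/2$, $\Delta^2/M\to c/2$ and $e(S)=e(\overline S)$. Switching an edge in $S$ with an edge in $\overline S$ gives
\[
4\,\EE\,e(S)^2=\EE\sum d(u,\overline S)\,d(v,\overline S),
\]
where the sum is over ordered pairs of distinct non-adjacent vertices of $S$. By symmetry and Theorem~\ref{thm:main}(a), a.a.s.\ all induced degrees are $qs+o(s)$ for a deterministic $q$. Hence $q^2=(1-q)(c-q)^2+o(1)$. The binomial model predicts $q\to c/2$, which does not satisfy this equation.

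\section{Giant components in $G[S]$}

We use the following result, in which isolated vertices play no role.

\begin{theorem}[{\cite[Theorems 1 and 2]{JPRR}}]\label{thm:JPRR}
Let $\va$ be graphical with $\MJ(\va)\to\infty$. A uniformly random graph with degree sequence $\va$ has a giant component if $R(\va)=\Omega(\MJ(\va))$, and has no giant component if $R(\va)=o(\MJ(\va))$.
\end{theorem}

Clearly $|\MJ(\va)-\MJ(\vb)|\le3\|\va-\vb\|$. The parameter $R$ is almost as well behaved.

\begin{lemma}\label{lem:R}
$|R(\va)-R(\vb)|\le4\|\va-\vb\|+\sqrt{\max\{M(\va),M(\vb)\}}+2$.
\end{lemma}

\begin{proof}
For $0\le\lambda\le1$, the function $\phi_\lambda(x)=x\min\{1,\lambda(x-2)\}$ is $4$-Lipschitz on $[0,\infty)$. Put $R^*(\va)=\max_\lambda\sum_i\phi_\lambda(a(i))$. It suffices to show that $0\le R(\va)-R^*(\va)\le\sqrt{M(\va)}+2$.

Let $j$ be the index in the definition of $R$, and let $D=-\sum_{i<j}a(i)(a(i)-2)$. Then $0\le D\le M(\va)$, and $\sum_i\phi_\lambda(a(i))\le R(\va)-\lambda D$ for every $\lambda$. This gives the lower bound.

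If $a(j)(a(j)-2)>D$, then equality holds for $\lambda=1/(a(j)-2)$, and
\[
\lambda D\le\min\{a(j),\,M(\va)/(a(j)-2)\}\le\sqrt{M(\va)}+2.
\]
Otherwise $j$ is the last index, so $R(\va)=a(j)\le\sqrt{M(\va)}+2$, while $R^*(\va)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
By Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:R}, a.a.s.\ $M(\d_S)\sim2m$, and the values of $R$ and $\MJ$ on $\d_S$ are within $o(m)$ of their values on $\d_*$. Also $R\le\MJ$ whenever $R>2$. Condition on the degrees in $G[S]$. Then $G[S]$ is uniform, since replacing it by another graph with the same degrees preserves $\d$. Theorem~\ref{thm:JPRR} now gives (a).

The same argument gives (b), using Theorem~\ref{thm:bin}(b), once we check that $\MJ(\d_H)=\Omega(\gamma^2M)$. We have $M(\d_H)\sim\gamma^2M$ and
\[
2\PP(Z_v=2)=\gamma d(v)\,\PP\bigl(\Bin(d(v)-1,\gamma)=1\bigr)\le\max\{\gamma,\tfrac12\}\,\gamma d(v).
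\]
So $2n_2(\d_H)\le\max\{\gamma,\frac12\}\gamma^2M+2$, as required.
\end{proof}

\section{Site percolation: random induced subgraphs}\label{sec:perc}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Fix any graph $G$ with degree sequence $\d$. Let $\xi_v$ be the indicator of $v\in S$. Then $X_v=\xi_vd(v,S)$ has the distribution used to define $\d_p$. By \eqref{eq:round}, it suffices to show that
\[
\sum_{k\ge1}\EE|N_k(\d_S)-\EE N_k(\d_S)|=o(p^2M)
\]
uniformly in $G$. Fix a large $K$, and call $v$ \emph{large} if $pd(v)>K$. We bound the contributions of large and other vertices separately.

For large $v$, replace $X_v$ by $\xi_v\lceil pd(v)\rceil$. The total expected change is $O(p^2M/\sqrt K)$. The number of these new variables that are at least $k$ is binomial with mean at most $2p^2M/k$, and is zero for $k>2p\Delta$. Their contribution is therefore at most
\[
\sum_{k\le2p\Delta}\sqrt{2p^2M/k}=O\bigl(\sqrt{p^2M\cdot p\Delta}\bigr)=o(p^2M).
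\]

For the other vertices, the terms with $k>K^2$ contribute at most $2\sum_v\EE X_v^2/K^2=O(p^2M/K)$. For $1\le k\le K^2$, changing $\xi_u$ changes the number of these vertices with $X_v\ge k$ by at most $2d(u,S)$. By the Efron--Stein inequality, this number has variance at most
\[
4p\sum_u\EE\,d(u,S)^2\le4p^2M(1+p\Delta)=o((p^2M)^2).
\]
Letting $K\to\infty$ proves the first claim.

For random $G$, the graph $G[S]$ is uniform given $S$ and its degrees. The second claim therefore follows exactly as in Theorem~\ref{thm:giant}(b), with $p$ in place of $\gamma$.
\end{proof}

Finally, we show that $\Delta=o(pM)$ cannot be relaxed to $\Delta=O(pM)$. Let $p\le1/2$ and $r=\lceil1/p\rceil$. Take $r$ vertices of degree $D$ and $rD$ vertices of degree $1$, where $pD\to\infty$. Then $\Delta=\Theta(pM)$ and $p^2M\to\infty$. With probability bounded away from zero, no vertex of degree $D$ survives. At most $\binom r2$ edges of $G$ join two vertices of degree $1$, so on this event $G[S]$ has $O_p(1)$ edges. Thus even the number of edges of $G[S]$ is not concentrated around its mean.

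\end{document}
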